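\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Nf}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\eg}{eg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crs}{cr}

\begin{document}
\title{Counterexamples to the Strong Hanani--Tutte Theorem\\ for Non-orientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schaefer and \v{S}tefankovi\v{c} conjectured that the Euler genus of every graph equals its
Euler $\ZZ_2$-genus. We disprove this conjecture and show that the strong Hanani--Tutte theorem
fails on every non-orientable surface of genus at least 1721.
We also answer their question about the $\ZZ_2$-genus of 2-sums.
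\end{abstract}

\section{Introduction}

A basic question about drawings of graphs is whether the parities of their crossings decide
embeddability. Hanani~\cite{hanani} and Tutte~\cite{tutte} proved that a graph is planar if it has an
\emph{independently even} drawing in the plane, that is, a drawing in which any two edges without a common
end cross an even number of times. This is the \emph{strong Hanani--Tutte theorem}.
It holds also on the projective plane~\cite{pss,ckppt} and on the torus~\cite{fps}.
Fulek and Kyn\v{c}l~\cite{fk-four} showed that it fails on orientable surfaces of genus at least 4.
Their proof relies on a global notion of clockwise order, and it gives no counterexample on a non-orientable surface.
In particular, it leaves open the conjecture of Schaefer and \v{S}tefankovi\v{c}~\cite{ss} that
a graph with an independently even drawing in a surface of Euler genus $k$ has Euler genus at most $k$
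(see~\cite{fk-four,fk-rank,fk-minors}). The conjecture is true for $K_{3,t}$ and for unions of
copies of $K_5$ or of $K_{3,3}$ with at most two common vertices~\cite{fk-minors}, and it is asymptotically true
for complete bipartite graphs~\cite{fk-rank}.

Here we show that the conjecture is false. We construct a graph of Euler genus 1730 that has an
independently even drawing in a surface of Euler genus 1720 (Theorem~\ref{th-main}).
This yields counterexamples to the strong Hanani--Tutte theorem on all but finitely many
non-orientable surfaces. To our knowledge, none was known on any such surface.

The construction has a parallel in the theory of 2-sums. Decker, Glover, and Huneke~\cite{dgh} found that
a 2-sum can save a handle when both parts have a face on which the two shared vertices alternate.
Mohar and \v{S}koda~\cite{ms} treated alternation as a parameter of graphs with terminals and used it to
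assemble the obstructions of connectivity 2 for the torus from small parts.
We glue many alternating parts along the edges of a bipartite graph $H$.
If $H$ avoids certain short cycles, then an embedding gains nothing from the alternations.
An independently even drawing can combine all of them at once, at a cost given by the rank of $H$ over $\ZZ_2$.
The parts are studied in Sect.~\ref{sc-couplers} and~\ref{sc-wheels}, and they are put together in Sect.~\ref{sc-general}.
A suitable graph $H$ is found in Sect.~\ref{sc-planes}.
Sect.~\ref{sc-sums} shows that ordinary 2-sums cannot produce a smallest counterexample.
It also settles a question from~\cite{ss} that was partly answered in~\cite{fk-rank}.

Two further ideas are borrowed. As in~\cite{fk-four}, we count faces under prescribed rotations
and enforce the rotations by planar subgraphs. We also write the identity matrix as a matrix of low rank plus a
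matrix whose support avoids certain short cycles. Such decompositions are familiar from matrix rigidity and
from coding in networks (see~\cite{cpr,gh}).

\section{Notation}

Graphs are finite and simple, and surfaces are closed and connected. We write $\Sf_h$ for the sphere with $h$ handles
and $\Nf_k$ for the sphere with $k$ crosscaps. Their \emph{Euler genera} are $2h$ and $k$, respectively.
The \emph{Euler genus} $\eg(G)$ of a graph $G$ is the least Euler genus of a surface in which $G$ embeds.
The \emph{Euler $\ZZ_2$-genus} $\eg_0(G)$ is defined in the same way with independently even drawings in place of embeddings.
The \emph{$\ZZ_2$-genus} $g_0(G)$ is the least $h$ such that $G$ has an independently even drawing in $\Sf_h$.
Thus $\eg_0(G)\le 2g_0(G)$ and $\eg_0(G)\le\eg(G)$. The conjecture from~\cite{ss} states that $\eg_0(G)=\eg(G)$.

The \emph{rotation} at a vertex is the cyclic order of the edges around it, taken up to reversal.
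An embedding of a connected graph can be made cellular without changing the rotations or increasing the Euler genus
(see~\cite{mt}). A cellular embedding of $G$ with $F$ faces has Euler genus
\begin{equation}\label{eq-euler}
 2-|V(G)|+|E(G)|-F.
\end{equation}

All drawings are in general position. For distinct edges $e$ and $f$, let $\crs(e,f)\in\ZZ_2$ be the parity of
the number of their crossings. We allow an edge to cross itself. This does not affect $g_0$ or $\eg_0$,
since a self-crossing is removed by reversing the closed subarc that starts there and smoothing the two corners.
All our changes of drawings are instances of the following standard operation.

\begin{lemma}\label{lm-curves}
Let $G$ be drawn in a surface. For each edge $e$, let $\Gamma_e$ be a finite set of closed curves, all of them
avoiding the vertices and in general position. Then $G$ can be redrawn, with no change near the vertices, so that
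$\crs(e,f)$ becomes the parity of the number of crossings between $e\cup\Gamma_e$ and $f\cup\Gamma_f$.
\end{lemma}

\begin{proof}
Take the curves one at a time. Join $\gamma\in\Gamma_e$ to $e$ by an arc in general position.
Reroute $e$ along this arc, once around $\gamma$, and back along a close parallel arc.
The two arcs cross every other edge and curve equally often.
\end{proof}

We say that the curves in $\Gamma_e$ are \emph{added} to $e$. To \emph{pull $e$ over a vertex $v$} is to add
a small circle around $v$ to $e$. This changes $\crs(e,f)$ precisely for the edges $f\ne e$ incident with $v$.
We identify a set of edges with its indicator function into $\ZZ_2$.
The next lemma is a variant of the crosscap construction in~\cite{ss,fk-rank}.

\begin{lemma}\label{lm-handle}
Let $G$ be drawn in $\Sf_h$ and let $A,B\subseteq E(G)$. Then $G$ has a drawing in $\Sf_{h+1}$ with the same rotations
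in which $\crs(e,f)$ has changed by $A(e)B(f)+A(f)B(e)$ for all distinct edges $e$ and $f$.
\end{lemma}

\begin{proof}
Attach a handle inside a disk that misses the drawing. Add a meridian of the handle to each edge in $A$
and a longitude to each edge in $B$. Choose the meridians pairwise disjoint and the longitudes pairwise disjoint,
so that every meridian crosses every longitude once.
\end{proof}

To pass from one surface to all larger ones, we use additivity.

\begin{theorem}[Stahl and Beineke~\cite{sb}, Miller~\cite{miller}]\label{th-blocks}
The Euler genus is additive over the components and over the blocks of a graph.
\end{theorem}

\section{Graphs with terminal pairs}\label{sc-pairs}

In~\cite{ms}, an embedding of a graph with terminals $x$ and $y$ is called alternating if some face visits
$x,y,x,y$ in this order. Such a face carries two closed curves that cross once, one meeting the graph only in $x$
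and the other only in $y$. We need the analogous notion in which each terminal is replaced by a \emph{terminal pair}.
Two pairs $\{u',u''\}$ and $\{v',v''\}$ \emph{alternate} in a cyclic order of these four vertices if $u'$ and $u''$
are not consecutive. We use two kinds of parts, each with two terminal pairs.

A \emph{coupler} is a copy of $K_{4,4}$ in which $u',u''$ lie in one color class and $v',v''$ in the other.
A \emph{wheel} consists of a cycle $p_1p_2p_3p_4$, its \emph{rim}, and a \emph{hub} $w$ adjacent to $p_1,\dots,p_4$.
It is attached to its terminals by the four \emph{legs} $p_1u'$, $p_2v'$, $p_3u''$, $p_4v''$.
Informally, a coupler offers an alternation of its two pairs, while a wheel demands one.

A \emph{frame} is a pair $(H,M)$, where $H$ is a bipartite graph and $M$ is a perfect matching of $H$ such that
$H-M$ is connected. Throughout the paper we put
\[
 n=|M|,\qquad m=|E(H)\setminus M|,
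\]
and we let $\rho$ be the rank over $\ZZ_2$ of the $n\times n$ biadjacency matrix of $H$.

The graph $G(H,M)$ has a terminal pair $\{v',v''\}$ for each vertex $v$ of $H$. For each edge $uv$ of $H-M$ it has a coupler
on the pairs of $u$ and $v$. For each edge $uv\in M$ it has a wheel attached to these pairs.
Different parts have only terminals in common.

Two auxiliary graphs will be convenient. Let $G^\circ$ be the union of the couplers. It is connected and has $4n+4m$ vertices and $16m$ edges.
It is bipartite, and the pairs of any two adjacent vertices of $H$ lie in opposite color classes.
Let $G^\bullet$ be obtained from $G(H,M)$ by contracting each wheel to its hub. Then
\begin{equation}\label{eq-size}
 |V(G^\bullet)|=5n+4m,\qquad |E(G^\bullet)|=4n+16m.
\end{equation}
A hub of $G^\bullet$ is \emph{alternating} in a drawing if its two terminal pairs alternate in its rotation.

\section{Couplers}\label{sc-couplers}

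Consider the unit square grid in the torus $\mathbb{R}^2/\Lambda$, where the lattice $\Lambda$ is generated by $(2,2)$ and $(2,-2)$.
It has eight vertices, and each vertex is adjacent to all four vertices of the opposite parity.
Hence it is an embedding of $K_{4,4}$ with eight quadrilateral faces. We make it a coupler by setting
\[
 u'=(0,0),\quad u''=(1,1),\quad v'=(1,0),\quad v''=(0,1).
\]
The two pairs alternate on the face $[0,1]^2$ (see Fig.~\ref{fg-coupler}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25]
\begin{scope}
\clip (2.5,.5)--(.5,2.5)--(-1.5,.5)--(.5,-1.5)--cycle;
\draw[thick] (-2,-2) grid (3,3);
\draw[dashed] (-1,-1)--(2,2) (-1,2)--(2,-1);
\end{scope}
\draw[gray] (2.5,.5)--(.5,2.5)--(-1.5,.5)--(.5,-1.5)--cycle;
\foreach \a/\b in {0/0,1/1,1/0,0/1} \fill (\a,\b) circle (2.2pt);
\foreach \a/\b in {2/0,2/1,1/2,0/2,-1/1,-1/0,0/-1,1/-1} \draw[fill=white] (\a,\b) circle (2.2pt);
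\node[above left] at (0,0) {$u'$};
\node[below right] at (1,1) {$u''$};
\node[below left] at (1,0) {$v'$};
\node[above right] at (0,1) {$v''$};
\end{tikzpicture}
\caption{A coupler in the torus. The slits are the dashed arcs outside the central square.}
\label{fg-coupler}
\end{figure}

The lines $y=x$ and $x+y=1$ project to simple closed curves. The first meets the graph only in $u'$ and $u''$,
and the second only in $v'$ and $v''$. Their only common point is $(\frac12,\frac12)$.
We call the segment from $(1,1)$ to $(2,2)$ the \emph{$u$-slit} and the segment from $(1,0)$ to $(2,-1)$ the \emph{$v$-slit}.
The slits are diagonals of two different faces.

For a small $\varepsilon>0$, let $\gamma_{u,v}$ and $\gamma_{v,u}$ be the closed curves given by $y=x+\varepsilon$ and
$x+y=1+\varepsilon$, respectively. They have the following properties:
\begin{enumerate}[label=\rm(C\arabic*)]
\item both curves avoid the vertices and both slits;
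\item $\gamma_{u,v}$ crosses only edges incident with $u'$ or $u''$, and $\gamma_{v,u}$ only edges incident with $v'$ or $v''$;
\item the two curves cross exactly once.
\end{enumerate}

Given a frame, let $\widetilde G$ be the graph obtained from $G^\circ$ by adding the edge $e_v=v'v''$ for every $v\in V(H)$.
The next lemma is the heart of the construction. It produces $n$ prescribed odd pairs while
using only $\rho$ handles beyond those of an embedding of the couplers.

\begin{lemma}\label{lm-couplers}
For every frame $(H,M)$, the graph $\widetilde G$ embeds in $\Sf_{2m-2n+1}$.
It also has a drawing in $\Sf_{2m-2n+1+\rho}$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item any two edges of $G^\circ$ cross evenly;
\item every edge of $G^\circ$ that crosses $e_v$ oddly is incident with $v'$ or $v''$;
\item $\crs(e_u,e_v)=1$ if and only if $uv\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
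Embed each coupler in its own oriented torus as above, and cut the torus along both slits.
A $v$-slit, directed from $v'$ to $v''$, now has a left lip and a right lip.
For each $v\in V(H)$, order the $v$-slits cyclically and glue the left lip of each to the right lip of the next one,
respecting their directions. The sectors at the copies of $v'$ close up into one disk, and so do those at $v''$.
Since $H-M$ is connected, we obtain an orientable surface in which $G^\circ$ is embedded.

Each face that was cut fell into two triangles, and the triangles have been glued in pairs.
Hence there are $8m$ faces, all of them disks. By~(\ref{eq-euler}), the surface is $\Sf_{2m-2n+1}$.
Drawing $e_v$ along one of the seams from $v'$ to $v''$ gives an embedding of $\widetilde G$.

By (C1), the curves $\gamma_{u,v}$ survive the gluing and miss all the edges $e_v$. Curves from different couplers are disjoint.
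For every edge $uv$ of $H-M$, add $\gamma_{u,v}$ to $e_u$ and $\gamma_{v,u}$ to $e_v$.
By Lemma~\ref{lm-curves} and (C2), the new drawing satisfies (i) and (ii).
By (C3), we have $\crs(e_u,e_v)=1$ if and only if $uv\in E(H)\setminus M$.

Write the biadjacency matrix of $H$ over $\ZZ_2$ as a sum of $\rho$ matrices of rank one.
The $i$th of them is the indicator of a set $X_i\times Y_i$, where $X_i$ and $Y_i$ lie in opposite color classes of $H$.
For each $i$, apply Lemma~\ref{lm-handle} with $A=\{e_u : u\in X_i\}$ and $B=\{e_v : v\in Y_i\}$.
In total, this changes $\crs(e_u,e_v)$ precisely when $uv\in E(H)$, and it changes no other parity.
Thus (i)--(iii) hold.
\end{proof}

\section{Wheels}\label{sc-wheels}

In this section, we relate wheels to alternating hubs and show how to obtain such a hub from an odd pair of edges.
We use two elementary operations on embeddings. Neither of them affects the rotations at other vertices.
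\begin{enumerate}[label=\rm(O\arabic*)]
\item Two non-adjacent vertices without a common neighbor can be identified at the cost of increasing the Euler genus by 2.
Join an angle at one of them to an angle at the other by a tube, draw an edge along the tube, and contract it.
The tube may be twisted, so the edges of the second vertex can be inserted in either direction into any chosen angle of the first.
\item The rotation at a vertex of degree 4 can be changed arbitrarily at the cost of increasing the Euler genus by at most 1.
Indeed, any two of the three possible rotations differ by exchanging two consecutive edges.
Let these edges cross near the vertex and replace the crossing by a crosscap.
\end{enumerate}

\begin{lemma}\label{lm-rigid}
The Euler genus of $G(H,M)$ equals the least Euler genus of an embedding of $G^\bullet$ in which all hubs are alternating.
\end{lemma}

\begin{proof}
Given such an embedding of $G^\bullet$, draw a small circle around each hub and put a vertex at each point where it meets an edge.
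This gives an embedding of $G(H,M)$ in the same surface.

For the converse, start with an embedding of $G(H,M)$. We replace the wheels one at a time by alternating hubs,
without increasing the Euler genus or changing the rotations elsewhere.
Let $K$ be the next wheel, and let $k$ be the Euler genus of the current embedding, which we may assume to be cellular.

Let $R$ be a thin regular neighborhood of $K$. Capping its boundary circles by disks gives a cellular embedding of $K$,
say of Euler genus $k'$. As $K$ has 5 vertices and 8 edges, $R$ has $5-k'$ boundary circles.
Suppose that the legs leave $R$ through exactly $j$ of them. Each of the other $5-k'-j$ circles follows
the whole boundary of a face of the current embedding. Remove these faces and the interior of $R$.
Cap each of the $j$ remaining circles by a disk, and extend its legs to a new vertex in the center of the disk.

The resulting graph is connected, because $G^\circ$ is, and it is cellularly embedded.
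The numbers of vertices, edges, and faces have decreased by $5-j$, $8$, and $5-k'-j$, respectively.
By~(\ref{eq-euler}), the new Euler genus is $k-k'-2(j-1)$.
Using (O1) $j-1$ times, we merge the new vertices into one hub and reach Euler genus $k-k'$.
It remains to make the hub alternating.

\medskip\noindent{\bf Case 1:} $k'\ge1$.

One application of (O2) suffices.

\medskip\noindent{\bf Case 2:} $k'=0$.

Since $K$ is 3-connected, its faces in the sphere are bounded by the rim and the four triangles.
At most two legs enter a triangle, and two such legs are consecutive on the rim.
The legs that enter the face bounded by the rim appear there in the order of the rim.
If at most one new vertex has degree greater than 1, start with a new vertex of largest degree.
Then use (O1) to insert each remaining leg at its place in the order of the rim.
Otherwise there are two new vertices, both of degree 2. At least one of them comes from a triangle, so each of them
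carries two consecutive legs. We use (O1) to insert one pair next to the other in the direction given by the rim.
In both situations the hub is alternating.
\end{proof}

Two crossing edges can be turned into an alternating hub by placing a vertex at a crossing.
The halves of the two edges may then cross other edges oddly. We show that a single handle repairs all these defects.

\begin{lemma}\label{lm-hub}
Let a graph be drawn in $\Sf_h$, and let $e=u'u''$ and $f=v'v''$ be edges with no common end such that $\crs(e,f)=1$.
Suppose that every other edge that crosses $e$ oddly shares an end with $e$, and that the same holds for $f$.
Replace $e$ and $f$ by a new vertex $w$ adjacent to $u',u'',v',v''$. The resulting graph has a drawing in $\Sf_{h+1}$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item the pairs $\{u',u''\}$ and $\{v',v''\}$ alternate in the rotation at $w$;
\item for each $t\in\{u',u'',v',v''\}$, every edge that crosses $wt$ oddly is incident with $t$;
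\item the rotations at the old vertices and the parities between the old edges are unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Place $w$ at a crossing of $e$ and $f$. This divides $e$ into $e_1=wu'$ and $e_2=wu''$, and $f$ into $f_1=wv'$ and $f_2=wv''$.
Now (i) and (iii) hold, and all the steps below preserve them.
One crossing has been used up, so
\begin{equation}\label{eq-even}
 \sum_{i,j\in\{1,2\}}\crs(e_i,f_j)=0.
\end{equation}

We deal with the four new edges first. If $\crs(e_1,f_1)\ne\crs(e_2,f_1)$, pull $e_1$ over $w$.
This preserves~(\ref{eq-even}), so we now have $\crs(e_1,f_j)=\crs(e_2,f_j)$ for both $j=1$ and $j=2$.
If $\crs(f_1,f_2)=1$, pull $f_1$ over $w$. The two equalities remain true, and $\crs(f_1,f_2)=0$.

Next, consider an old edge $d\notin\{e,f\}$. There is a value $a(d)\in\ZZ_2$ such that $\crs(d,e_i)=a(d)$ whenever $e_i$ has no common end with $d$.
If $d$ is incident with $u'$ or $u''$, this is clear because only one index $i$ is concerned.
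Otherwise it follows from $\crs(d,e)=0$. Define $b(d)$ in the same way for $f_1$ and $f_2$.
Pulling $d$ over $w$ changes both $a(d)$ and $b(d)$, so we may assume that $b(d)=0$ for every old edge $d$.

Let $A=\{e_1,e_2\}$. Let $B$ consist of the old edges $d$ with $a(d)=1$, the edges $f_j$ with $\crs(e_1,f_j)=1$,
and the edge $e_1$ if $\crs(e_1,e_2)=1$. Apply Lemma~\ref{lm-handle}.
For an edge $d\notin A$, old or new, this changes $\crs(d,e_1)$ and $\crs(d,e_2)$ precisely when $d\in B$.
It changes $\crs(e_1,e_2)$ precisely when $e_1\in B$, and it changes nothing else.
Hence the four new edges cross each other evenly, and (ii) holds.
\end{proof}

\section{General frame}\label{sc-general}

We call a frame $(H,M)$ \emph{sparse} if $H$ has no cycle of length 4 and no cycle of length 6 that contains three edges of $M$.
These conditions prevent the wheels from creating additional faces.

\begin{lemma}\label{lm-faces}
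Let $(H,M)$ be a sparse frame. In a cellular embedding of $G^\bullet$ in which all hubs are alternating,
every facial walk has at least four steps along edges of $G^\circ$.
\end{lemma}

\begin{proof}
Let $W$ be a facial walk with $s$ steps along edges of $G^\circ$ and with $j$ visits to hubs. Suppose that $s\le3$.
Since $G^\bullet$ has no vertex of degree 1, $W$ never uses the same edge in two consecutive steps.
As $G^\circ$ is simple and bipartite, it follows that $j\ge1$.

The hubs are alternating, so each visit to a hub leads from the pair of $u$ to the pair of $v$ for some $uv\in M$.
It therefore changes the color class of $G^\circ$, and $s+j$ is even.
Every terminal is adjacent to only one hub, so each visit is followed by a step in $G^\circ$ before the next visit.
Hence $s\ge j$. Two cases remain.

\medskip\noindent{\bf Case 1:} $j=1$.

Then $G^\circ$ has a walk of length at most 3 from the pair of $v$ to the pair of $u$, where $uv\in M$.
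Cut this walk at the terminals. Each piece lies in one coupler, so it either returns to the pair where it started
or passes to a pair that is adjacent in $H-M$. Thus $H-M$ has a path of length at most 3 from $v$ to $u$.
Together with $uv$, it forms a cycle of length at most 4 in $H$, a contradiction.

\medskip\noindent{\bf Case 2:} $j=s\in\{2,3\}$.

Then visits to hubs and single steps in $G^\circ$ take turns along $W$. Each of these steps joins two terminals.
The two terminals of a pair are not adjacent, so the step corresponds to an edge of $H-M$.
We obtain a closed walk of length 4 or 6 in $H$ whose edges lie alternately in $M$ and outside $M$.
Such a walk contains a cycle. Since $H$ has no cycle shorter than 6, the walk is a 6-cycle with three edges of $M$.
This is again a contradiction.
\end{proof}

We can now compare embeddings with independently even drawings. Table~\ref{tb-costs} lists the contributions to the two values.

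\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & embedding & independently even drawing\\
\hline
couplers & $4m-4n+2$ & $4m-4n+2$\\
attaching the hubs & $2n$ & $2n$\\
making the hubs alternating & $n$ & $2\rho$\\
\hline
\end{tabular}
\caption{Euler genus spent on $G(H,M)$ in the proof of Theorem~\ref{th-general}.}
\label{tb-costs}
\end{table}

\begin{theorem}\label{th-general}
Let $(H,M)$ be a sparse frame and let $G=G(H,M)$. Then
\begin{enumerate}[label=\rm(\roman*)]
\item $\eg(G)=4m-n+2$, and
\item $g_0(G)\le 2m-n+1+\rho$.
\end{enumerate}
In particular, $\eg(G)-\eg_0(G)\ge n-2\rho$.
\end{theorem}

\begin{proof}
For (i), Lemma~\ref{lm-rigid} allows us to consider cellular embeddings of $G^\bullet$ with alternating hubs.
The facial walks of such an embedding traverse the $16m$ edges of $G^\circ$ twice each.
By Lemma~\ref{lm-faces}, there are at most $8m$ faces. By~(\ref{eq-euler}) and~(\ref{eq-size}), the Euler genus is at least
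\[
 2-(5n+4m)+(4n+16m)-8m=4m-n+2.
\]
To attain this value, take the embedding of $\widetilde G$ from Lemma~\ref{lm-couplers}, which has Euler genus $4m-4n+2$.
For each $uv\in M$, subdivide $e_u$ and $e_v$, identify the two new vertices by (O1), and make the resulting hub alternating by (O2).
This adds at most $3n$ to the Euler genus.

For (ii), take the drawing of $\widetilde G$ in $\Sf_{2m-2n+1+\rho}$ from Lemma~\ref{lm-couplers}.
For each $uv\in M$ in turn, apply Lemma~\ref{lm-hub} to $e_u$ and $e_v$.
Its hypotheses hold at the start by Lemma~\ref{lm-couplers}(ii) and~(iii).
They remain true by Lemma~\ref{lm-hub}(ii) and~(iii), because different edges of $M$ use disjoint sets of terminals.

After $n$ applications we have a drawing of $G^\bullet$ in $\Sf_{2m-n+1+\rho}$. All hubs are alternating, and any two edges that cross oddly
are incident with a common terminal. Draw a rim as a small circle around each hub.
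The edges of the wheels have no crossings, and two edges that cross oddly still share a terminal.
Hence we have an independently even drawing of $G$.

The last assertion follows from $\eg_0(G)\le2g_0(G)$.
\end{proof}

\section{Affine planes}\label{sc-planes}

It remains to find a sparse frame with $\rho<n/2$. Let $q=2^t$, where $t\ge3$ is odd.
Let $H_q$ be the incidence graph of the points and the non-vertical lines of the affine plane over $\FF_q$.
Thus the point $(x,y)$ is adjacent to the line $[a,b]$ when $y=ax+b$.
Let $M_q$ match each point $(x,y)$ with the line $[x,\,y+x^2]$, which is the line of slope $x$ through that point.
This is a perfect matching of the $q$-regular graph $H_q$.

\begin{lemma}\label{lm-sparse}
The pair $(H_q,M_q)$ is a sparse frame with $n=q^2$ and $m=q^2(q-1)$.
\end{lemma}

\begin{proof}
Two points lie on at most one common line, so $H_q$ has no 4-cycle. The graph $H_q-M_q$ is $(q-1)$-regular.
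Hence each of its components contains at least $1+(q-1)(q-2)$ points. For $q\ge8$ this is more than half of all points,
so $H_q-M_q$ is connected.

Suppose that a 6-cycle contains three edges of $M_q$. Its points can be named $(x_i,y_i)$, with indices modulo 3,
so that $(x_{i+1},y_{i+1})$ lies on the line matched with $(x_i,y_i)$. Then $x_{i+1}\ne x_i$ and
\[
 y_i+y_{i+1}=x_i(x_i+x_{i+1}).
\]
Put $r=x_1+x_2$ and $s=x_2+x_3$. Adding the three equations, we get
\[
 0=x_1^2+x_2^2+x_3^2+x_1x_2+x_2x_3+x_3x_1=r^2+rs+s^2.
\]
Thus $r/s$ is a root of $z^2+z+1$, and $\FF_4$ is a subfield of $\FF_q$. This is impossible because $t$ is odd.
\end{proof}

The ranks of such incidence matrices are classical (see Graham and MacWilliams~\cite{gm}).
The bound that we need has a short proof.

\begin{lemma}\label{lm-rank}
The frame $(H_q,M_q)$ has $\rho\le3^t$.
\end{lemma}

\begin{proof}
We may compute the rank over $\FF_q$. The entry for the point $(x,y)$ and the line $[a,b]$ is
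\[
 1+(y+xa+b)^{q-1}=1+\prod_{i=0}^{t-1}\bigl(y^{2^i}+x^{2^i}a^{2^i}+b^{2^i}\bigr).
\]
The product expands into $3^t$ terms, each of them a function of the point times a function of the line.
One of the terms is $b^{q-1}$, and it absorbs the constant 1.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{th-main}
Let $t\ge3$ be odd and $q=2^t$. The graph $G=G(H_q,M_q)$ satisfies
\[
 \eg(G)-\eg_0(G)\ \ge\ \eg(G)-2g_0(G)\ \ge\ 4^t-2\cdot3^t\ >\ 0.
\]
In particular, $G(H_8,M_8)$ has Euler genus $1730$ and has an independently even drawing in $\Sf_{860}$,
a surface of Euler genus $1720$.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{th-general} with Lemmas~\ref{lm-sparse} and~\ref{lm-rank}.
For $q=8$ we have $n=64$, $m=448$, and $\rho\le27$. Hence $4m-n+2=1730$ and $2m-n+1+\rho\le860$.
\end{proof}

The graph $G(H_8,M_8)$ has 2368 vertices and 7936 edges. We derive two consequences from it.

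\begin{corollary}\label{cr-surfaces}
For every $k\ge1721$, there is a graph that has an independently even drawing in $\Nf_k$ but does not embed in $\Nf_k$.
\end{corollary}

\begin{proof}
Take the disjoint union of $G(H_8,M_8)$ and $k-1720$ copies of $K_5$. Draw the first graph in $\Sf_{860}$ as in Theorem~\ref{th-main},
and embed each $K_5$ using a new crosscap. The resulting surface is $\Nf_k$.
By Theorem~\ref{th-blocks}, the union has Euler genus $k+10$.
\end{proof}

\begin{corollary}\label{cr-ratio}
For every $k\ge1$, there is a graph $G$ with $\eg(G)=1730k$ and $\eg_0(G)\le1720k$.
\end{corollary}

\begin{proof}
Draw $k$ disjoint copies of $G(H_8,M_8)$ in the connected sum of $k$ copies of $\Sf_{860}$, and apply Theorem~\ref{th-blocks}.
\end{proof}

\section{Two terminals}\label{sc-sums}

In this section, we explain why we use pairs rather than single terminals.
Let $G$ be the union of connected, edge-disjoint graphs $G_1$ and $G_2$ whose only common vertices are $x$ and $y$.
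We call $G$ their \emph{2-sum} and write $G_i^+$ for $G_i$ with the edge $xy$ added if it is missing.
Schaefer and \v{S}tefankovi\v{c}~\cite{ss} proved that $g_0$ and $\eg_0$ are additive over components and blocks.
They asked whether $g_0(G)$ always differs from $g_0(G_1)+g_0(G_2)$ by at most 1.
Fulek and Kyn\v{c}l~\cite{fk-rank} proved that $g_0(G)\le g_0(G_1)+g_0(G_2)+1$,
and they gave a lower bound whose error grows with the number of components of $G-x-y$.
We remove this dependence, starting from their description of the two parameters.

A symmetric matrix $A$ over $\ZZ_2$, indexed by $E(G)$, \emph{represents} a drawing of $G$ in the plane
if $A_{ef}=\crs(e,f)$ whenever $e$ and $f$ have no common end.

\begin{theorem}[Fulek and Kyn\v{c}l~\cite{fk-rank}]\label{th-fk}
The least rank of a matrix that represents some drawing of $G$ in the plane is $\eg_0(G)$.
The least rank of such a matrix with zero diagonal is $2g_0(G)$.
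\end{theorem}

Let $Z=Z(G)\subseteq\ZZ_2^{E(G)}$ be the cycle space of $G$. A bilinear form $\beta$ on $Z$ is \emph{admissible}
if it is the restriction of a representing matrix. It is \emph{even} if $\beta(z,z)=0$ for all $z\in Z$.
Two closed curves in the plane cross evenly, so vertex-disjoint cycles are orthogonal with respect to every admissible form.
For linear functionals $a$ and $b$, we write $a\wedge b=a\otimes b+b\otimes a$.

\begin{lemma}\label{lm-forms}
The least rank of an admissible form is $\eg_0(G)$. The least rank of an even admissible form is $2g_0(G)$.
\end{lemma}

\begin{proof}
Restriction does not increase the rank, and a matrix with zero diagonal restricts to an even form.
Conversely, let $\beta$ be the restriction of a representing matrix $A$.
Let $\pi$ be a linear projection onto $Z$, and let $A'$ be the matrix of $\beta(\pi\,\cdot\,,\pi\,\cdot\,)$.
It has the same rank as $\beta$, and it has zero diagonal if $\beta$ is even.
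By Theorem~\ref{th-fk}, it suffices to show that $A'$ represents a drawing.

Let $\delta_v$ be the set of edges at $v$, viewed as a functional. These functionals span the annihilator of $Z$.
The form $C=A+A'$ vanishes on $Z\times Z$. Hence the linear map $z\mapsto C(z,z)$ equals $\sum_{v\in S}\delta_v$ for some set $S$.
The form $C+\sum_{v\in S}\delta_v\otimes\delta_v$ has zero diagonal and vanishes on $Z\times Z$.
It is therefore a sum of terms $\delta_v\wedge e$ with $e\in E(G)$. Each such term is realized by pulling $e$ over $v$,
while the terms $\delta_v\otimes\delta_v$ concern only edges with a common end.
\end{proof}

Fix terminals $x,y$ in a graph $G$ and an admissible form $\beta$. For subspaces $X,Y\subseteq Z$, let $\rk(X,Y)$ be the rank of $\beta$ on $X\times Y$.
Put
\[
 P=Z(G-y),\qquad Q=Z(G-x),\qquad U=P\cap Q,\qquad Z_0=U^\perp,
\]
and let $P_0,Q_0,U_0$ be the intersections of $P,Q,U$ with $Z_0$.
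The number $\alpha=\rk(P_0,Q_0)$ measures how often cycles through $x$ must cross cycles through $y$,
and it plays the role of the alternation parameter of~\cite{ms}. Define
\[
 c(G,\beta)=2\rk(U,Z)-\rk(U,U)+\alpha.
\]

\begin{lemma}\label{lm-completion}
We have $\eg_0(G)\le c(G,\beta)\le\rk(Z,Z)$. If $\beta$ is even, then $2g_0(G)\le c(G,\beta)+1$.
\end{lemma}

\begin{proof}
Modulo the radical of $\beta$, the space $Z_0$ has codimension $\rk(U,Z)$, and its own radical has dimension $\rk(U,Z)-\rk(U,U)$. Thus
\begin{equation}\label{eq-rank}
 \rk(Z,Z)=2\rk(U,Z)-\rk(U,U)+\rk(Z_0,Z_0),
\end{equation}
which gives $c(G,\beta)\le\rk(Z,Z)$.

The space $U_0=P_0\cap Q_0$ is orthogonal to $Z_0$. Hence there are functionals $a_i,b_i$ on $Z_0$ ($1\le i\le\alpha$)
such that $a_i$ vanishes on $Q_0$, $b_i$ vanishes on $P_0$, and $\beta=\sum a_i\otimes b_i$ on $P_0\times Q_0$.
To bound $\eg_0$, let $\tau=\sum(a_i+b_i)\otimes(a_i+b_i)$, which has rank at most $\alpha$.
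To bound $g_0$ when $\beta$ is even, let $\tau$ be the sum of the forms $(a_i+b_{i+1})\wedge(a_{i+1}+b_i)$ over all odd $i<\alpha$,
together with $a_\alpha\wedge b_\alpha$ if $\alpha$ is odd. This form is even and has rank at most $\alpha+1$.
In both cases, the form $\Delta=\beta+\tau$ on $Z_0$ vanishes on $U_0\times Z_0$ and on $P_0\times Q_0$.

Write $Z_0=U_0\oplus P'\oplus Q'\oplus W$, where $P_0=U_0\oplus P'$ and $Q_0=U_0\oplus Q'$.
Let $\Delta_x$ be $\Delta$ composed in both arguments with the projection onto $P'\oplus W$, and let $\Delta_y=\Delta+\Delta_x$.
Then $Q_0$ lies in the radical of $\Delta_x$, and $P_0$ lies in the radical of $\Delta_y$.
Since $Z_0/Q_0$ embeds in $Z/Q$, we can extend $\Delta_x$ to a symmetric form on $Z$ with $Q$ in its radical,
and the extension can be chosen even if $\Delta$ is even. It depends only on the coordinates at the edges incident with $x$,
so it is the restriction of a symmetric matrix supported on those edges. Extend $\Delta_y$ in the same way.

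It follows that $\beta+\Delta_x+\Delta_y$ is admissible. It agrees with $\beta$ on $U\times Z$ and with $\tau$ on $Z_0\times Z_0$.
Applying~(\ref{eq-rank}) and Lemma~\ref{lm-forms} to this form completes the proof.
\end{proof}

\begin{theorem}\label{th-sums}
If $G$ is a 2-sum of $G_1$ and $G_2$, then
\begin{enumerate}[label=\rm(\roman*)]
\item $|g_0(G)-g_0(G_1)-g_0(G_2)|\le1$, and
\item $\eg_0(G)\ge\min\{\eg_0(G_1)+\eg_0(G_2)+2,\ \eg_0(G_1^+)+\eg_0(G_2^+)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\beta$ be an admissible form for $G$. Its restrictions to subgraphs are admissible.
Let $z$ be a cycle formed by an $xy$-path in $G_1$ and an $xy$-path in $G_2$.
Put $c_i=c(G_i,\beta)$ and $c_i^+=c(G_i\cup z,\beta)$.
Since $G_i\cup z$ contains a subdivision of $G_i^+$, Lemma~\ref{lm-completion} gives $\eg_0(G_i^+)\le c_i^+$.

Let $Z_i,P_i,Q_i,U_i$ be the spaces defined above for $G_i$. The last three are the same for $G_i\cup z$.
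The spaces $P,Q,U$ of $G$ are the direct sums of those of its parts, and $Z=Z_1\oplus Z_2\oplus\langle z\rangle$.
By disjointness, $U_i\perp Z_{3-i}$ and $P_i\perp Q_{3-i}$. Hence $\rk(U,U)$ and $\alpha$ are additive over the parts.

Let $\theta_i=\rk(U_i,Z_i\oplus\langle z\rangle)-\rk(U_i,Z_i)\in\{0,1\}$, so that $c_i^+=c_i+2\theta_i$.
The matrix of $\beta$ on $U\times Z$ is block diagonal except for the column of $z$.
Its rank is therefore $\rk(U_1,Z_1)+\rk(U_2,Z_2)+\max\{\theta_1,\theta_2\}$. We conclude that
\[
 c(G,\beta)=c_1+c_2+2\max\{\theta_1,\theta_2\}=\min\{c_1+c_2+2,\ c_1^++c_2^+\}.
\]
Choosing $\beta$ of rank $\eg_0(G)$ and using Lemma~\ref{lm-completion}, we obtain (ii).
Choosing $\beta$ even and of rank $2g_0(G)$, we obtain $2g_0(G)\ge c_1+c_2\ge2g_0(G_1)+2g_0(G_2)-2$.
Together with the upper bound from~\cite{fk-rank} quoted above, this gives (i).
\end{proof}

\begin{corollary}\label{cr-connected}
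Among the graphs $G$ with $\eg_0(G)<\eg(G)$ and no isolated vertices, every graph with the fewest edges is 3-connected.
\end{corollary}

\begin{proof}
Such a graph is 2-connected because both parameters are additive over components and blocks.
If it has a 2-vertex-cut, then it is a 2-sum in which $G_1^+$ and $G_2^+$ have fewer edges than $G$.
By minimality, we may replace $\eg_0$ by $\eg$ on the right-hand side of Theorem~\ref{th-sums}(ii).
Both terms of the minimum are then upper bounds on $\eg(G)$. The first is obtained by identifying the terminals one after the other,
and the second by gluing two embeddings along the edge $xy$ (see Richter~\cite{richter}).
Thus $\eg_0(G)\ge\eg(G)$, a contradiction.
\end{proof}

\section{Open problems}

Our results lead to three questions.
\begin{enumerate}[label=(\arabic*)]
\item
What is the least $k$ for which the strong Hanani--Tutte theorem fails on $\Nf_k$?
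By~\cite{pss} and Corollary~\ref{cr-surfaces}, it lies between 2 and 1721. Does the theorem hold on the Klein bottle?
\item
What is the supremum of $\eg(G)/\eg_0(G)$ over non-planar graphs $G$? By Corollary~\ref{cr-ratio}, it is at least $173/172$.
\item
In our drawings, edges without a common end may cross many times.
If a graph has a drawing in $\Nf_k$ in which such edges do not cross at all, must it embed in $\Nf_k$?
This is the non-orientable case of a problem stated in~\cite{fk-four}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{cpr}
B.~Codenotti, P.~Pudl\'ak, and G.~Resta.
Some structural properties of low-rank matrices related to computational complexity.
\emph{Theoret. Comput. Sci.}, 235:89--107, 2000.

\bibitem{ckppt}
\'E.~Colin de Verdi\`ere, V.~Kalu\v{z}a, P.~Pat\'ak, Z.~Pat\'akov\'a, and M.~Tancer.
A direct proof of the strong Hanani--Tutte theorem on the projective plane.
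\emph{J. Graph Algorithms Appl.}, 21:939--981, 2017.

\bibitem{dgh}
R.~W. Decker, H.~H. Glover, and J.~P. Huneke.
Computing the genus of the 2-amalgamations of graphs.
\emph{Combinatorica}, 5:271--282, 1985.

\bibitem{fk-four}
R.~Fulek and J.~Kyn\v{c}l.
Counterexample to an extension of the Hanani--Tutte theorem on the surface of genus 4.
\emph{Combinatorica}, 39:1267--1279, 2019. arXiv:1709.00508.

\bibitem{fk-rank}
R.~Fulek and J.~Kyn\v{c}l.
$\ZZ_2$-genus of graphs and minimum rank of partial symmetric matrices.
In \emph{Proc. SoCG 2019}, LIPIcs 129, 39:1--39:16. arXiv:1903.08637.

\bibitem{fk-minors}
R.~Fulek and J.~Kyn\v{c}l.
The $\ZZ_2$-genus of Kuratowski minors.
In \emph{Proc. SoCG 2018}, LIPIcs 99, 40:1--40:14. Full version: arXiv:1803.05085.

\bibitem{fps}
R.~Fulek, M.~J. Pelsmajer, and M.~Schaefer.
Strong Hanani--Tutte for the torus.
In \emph{Proc. SoCG 2021}. arXiv:2009.01683.

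\bibitem{gh}
A.~Golovnev and I.~Haviv.
The (generalized) orthogonality dimension of (Kneser) graphs: bounds and applications.
In \emph{Proc. 36th Computational Complexity Conference}, 2021.

\bibitem{gm}
R.~L. Graham and J.~MacWilliams.
On the number of information symbols in difference-set cyclic codes.
\emph{Bell System Tech. J.}, 45:1057--1070, 1966.

\bibitem{hanani}
H.~Hanani (Ch.~Chojnacki).
\"Uber wesentlich unpl\"attbare Kurven im dreidimensionalen Raume.
\emph{Fund. Math.}, 23:135--142, 1934.

\bibitem{miller}
G.~L. Miller.
An additivity theorem for the genus of a graph.
\emph{J. Combin. Theory Ser. B}, 43:25--47, 1987.

\bibitem{ms}
B.~Mohar and P.~\v{S}koda.
Obstructions of connectivity 2 for embedding graphs into the torus.
arXiv:1207.6126, 2012.

\bibitem{mt}
B.~Mohar and C.~Thomassen.
\emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{pss}
M.~J. Pelsmajer, M.~Schaefer, and D.~Stasi.
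Strong Hanani--Tutte on the projective plane.
\emph{SIAM J. Discrete Math.}, 23:1317--1323, 2009.

\bibitem{richter}
R.~B. Richter.
On the Euler genus of a 2-connected graph.
\emph{J. Combin. Theory Ser. B}, 43:60--69, 1987.

\bibitem{ss}
M.~Schaefer and D.~\v{S}tefankovi\v{c}.
Block additivity of $\ZZ_2$-embeddings.
In \emph{Graph Drawing 2013}, LNCS 8242, 185--195.

\bibitem{sb}
S.~Stahl and L.~W. Beineke.
Blocks and the nonorientable genus of graphs.
\emph{J. Graph Theory}, 1:75--78, 1977.

\bibitem{tutte}
W.~T. Tutte.
Toward a theory of crossing numbers.
\emph{J. Combin. Theory}, 8:45--53, 1970.

\end{thebibliography}

\end{document}
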